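\documentclass[preprint]{revtex4}
\usepackage{amsmath,amssymb,amsfonts,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\eps}{\varepsilon}
\newcommand{\s}{\sigma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\Su}{\mathcal{S}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\key}{\mathrm{key}}

\begin{document}

\title{Optimal non-linear nodes and message passing for the compression of
memoryless sources}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A sparse-graph compressor rebuilds each source symbol from at most $K$ stored
bits. We determine how fast the best such compressor approaches the Shannon
bound as $K$ grows, for memoryless sources on any finite alphabet with Hamming
distortion. The excess rate is $2^{-EK+o(K)}$, with an explicit exponent $E$ set
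by the effect of flipping one stored bit. At low distortion a second mechanism
takes over: unless the optimal reproduction law is unusually close to dyadic
rationals, the exponent saturates at $2$. The lower bounds hold for all nodes,
graphs and encoders. They are attained by non-linear nodes built from an
antithetic coupling, with a message passing encoder that provably takes
$2^{O(K)}$ operations per symbol.
\end{abstract}

\maketitle

\section{Introduction}

Sparse graphs turn lossy compression into a constraint satisfaction problem, in
which each source symbol puts one constraint on a few stored bits. Ciliberti,
M\'ezard and Zecchina~\cite{cmz} proposed random non-linear nodes of degree $K$
for this task. For unbiased bits they found, by the cavity method and by
numerical decimation, that the distortion quickly approaches the Shannon bound
as $K$ increases, and they left more general sources for future work. Message
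passing encoders for parity nodes were studied in~\cite{wm,amuv}. With optimal
encoding, sparse codes approach the bound for unbiased bits~\cite{mw} and for
non-uniform sources~\cite{gv,sun}. Polar codes reach it with a fast
encoder~\cite{ku,hy}, but their decoder is not sparse. At finite $K$ a gap
remains. Lower bounds on it for parity nodes are given in~\cite{dwr,kud}.
Makhdoumi {\it et al.}~\cite{mhmp} showed that it is $O(\log K/K)$ for biased
bits, and Mazumdar, Chandar and Wornell~\cite{mcw14,mcw15} identified
$\log(1/\eps)$ as the relevant order of $K$ for a gap $\eps$. To our knowledge,
the constant in front of this logarithm has not been determined for any
non-uniform source. Here we find it, and we attain it with a linear-time encoder.

The problem is the following. The source symbols $X_1,\ldots,X_M$ are
independent, with a positive law $P$ on a finite alphabet $\X$. They are
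reproduced in a finite alphabet $\Y$, at a cost $d(x,y)\ge0$. We fix a distortion
level $D$ with
\[
 \E\min_y d(X,y)<D<\min_y\E\,d(X,y),
\]
and write $R>0$ for the value of the rate-distortion function at $D$. Logarithms
are in base 2, and $H_2$ is the binary entropy.

\subsection{Codes with nodes of degree $K$}

The encoder maps the source to a string $\s\in\{0,1\}^N$. The decoder outputs
$Y_a=f_a(\s)$ for $a=1,\ldots,M$. Each {\it node} $f_a$ is an arbitrary function
of a fixed set $S_a$ of at most $K$ bits. There is no restriction on how many
nodes read a given bit. We study the gap
\begin{equation}
 \Delta_K=\inf\Big\{\frac NM:\ \frac1M\sum_a\E\,d(X_a,Y_a)\le D\Big\}-R,
\end{equation}
where the infimum is over all lengths, graphs, nodes and encoders.

\subsection{The test channel}

We use the standard description of the optimal test channel~\cite{berger}. There
are a number $\lambda>0$ and a law $Q$ on $\Y$, with support $\Su$, such that
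\begin{equation}
 W(x|y)=\frac{P(x)\,2^{-\lambda d(x,y)}}{Z(x)},\qquad
 Z(x)=\sum_yQ(y)\,2^{-\lambda d(x,y)},
 \label{eq:W}
\end{equation}
satisfies $\sum_xW(x|y)\le1$, with equality for $y\in\Su$. The joint law
$Q(y)W(x|y)$ has $X$-marginal $P$ and distortion $D$, and
\begin{equation}
 R=-\lambda D-\sum_xP(x)\log Z(x).
 \label{eq:R}
\end{equation}

We call $Q$ {\it dyadic} if all its entries are dyadic rationals. We call it
{\it generic} if
\[
 \delta_K:=\max_y\dist\big(Q(y),2^{-K}\mathbb Z\big)=2^{-K-o(K)} .
\]
Almost every $Q$ is generic, by the Borel--Cantelli lemma. So is every $Q$ with
a rational entry that is not dyadic. Finally, let
\begin{equation}
 \kappa=\min\big\{1,\ 2(1-\max_yQ(y))\big\}.
\end{equation}
Two variables with law $Q$ can differ with probability at most $\kappa$.

\subsection{The optimal source coder}

Suppose that $d$ is the Hamming distortion, or that $|\Y|=2$. Then the
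Bhattacharyya coefficient $B=\sum_x\sqrt{W(x|y)W(x|y')}$ is the same for all
distinct $y,y'\in\Su$ (see Section~\ref{sec:formalism}).

\begin{theorem}\label{th:main}
In either of these two cases, let $E=\kappa\log(1/B)/R$. Then, as $K\to\infty$,
\begin{equation}
 \Delta_K=\begin{cases}
  2^{-EK+o(K)}&\text{if $E\le2$ or $Q$ is dyadic},\\
  2^{-2K+o(K)}&\text{if $E>2$ and $Q$ is generic}.
 \end{cases}
\end{equation}
The second formula also holds for any distortion on $\X=\Y$ that vanishes exactly
on the diagonal, when $D$ is small enough and $Q$ is generic. Every exponent
below the optimal one is achieved with an encoder that takes $2^{O(K)}$
operations per symbol.
\end{theorem}

An operation is an arithmetic operation on real numbers or the toss of a biased
coin.

\subsection{The biased binary source}

For bits with $P(1)=p\le1/2$ and Hamming distortion, $Q(1)=(p-D)/(1-2D)$ and
$B=2\sqrt{D(1-D)}$. Hence
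\begin{equation}
 E=\frac{p-D}{1-2D}\cdot\frac{-\log[4D(1-D)]}{H_2(p)-H_2(D)} .
\end{equation}
For generic $Q$, the degree needed to come within $\eps$ of the Shannon bound is
$(1+o(1))\log(1/\eps)/\min\{E,2\}$. Since $E\to\infty$ as $D\to0$, the exponent
saturates at low distortion. In the unbiased case of~\cite{cmz}, $Q$ is dyadic,
and $\Delta_K=B^{K/R+o(K)}$ at every $D$.

\section{The general formalism}\label{sec:formalism}

An average stored bit is read by at most $K/R$ nodes. If the source does not
clearly prefer one of its two values, the bit is wasted. This suggests making
the reproductions for the two values as different as possible, while both must
follow the law $Q$. To measure the difference, put
\[
 c_s(y,y')=-\log\sum_xW(x|y)^{1-s}W(x|y')^s,\qquad b=c_{1/2},
\]
and define two transport costs,
\begin{align}
 \theta^+&=\max_{0\le s\le1}\ \max_\pi\ \E_\pi\,c_s(Y,Y'),\\
 \theta^-&=\sup_n\ \Big(-\frac1n\log\beta_n\Big),\qquad
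 \beta_n=\min_\Pi\ \E_\Pi\,2^{-\sum_{a=1}^nb(Y_a,Y'_a)} .
\end{align}
Here $\pi$ runs over the couplings of $Q$ with itself, and $\Pi$ over the
couplings of $Q^n$ with itself. Since $R>0$, we have $0<\beta_n<1$. The next two
theorems apply to general distortion measures.

\begin{theorem}\label{th:upper}
Let $0<E'<\theta^-/R$. If $Q$ is not dyadic, assume also $E'<2$. For all large
$K$ there is a code with nodes of degree at most $K$, length $M=K^{O(K)}$,
expected distortion at most $D$ and rate at most $R+2^{-E'K}$. Its encoder takes
$2^{O(K)}M$ operations.
\end{theorem}

Longer strings are handled by concatenation, at the same cost per symbol.

\begin{theorem}\label{th:lower}
If the vectors $W(\cdot|y)$, $y\in\Y$, are linearly independent, then
\begin{equation}
 \Delta_K\ge2^{-\theta^+K/R-O(\sqrt K)}
 \qquad\text{and}\qquad
 \Delta_K\ge2^{-O(\sqrt K)}\,\delta_K^2-8^{-K}.
\end{equation}
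\end{theorem}

Let $b_{\min}$ be the least value of $b$ on pairs of distinct letters of $\Su$.
Lemma~\ref{le:anti} in Section~\ref{sec:nodes} gives
\begin{equation}
 \theta^-\ge\kappa\,b_{\min}.
 \label{eq:anti}
\end{equation}

\begin{proof}[Proof of Theorem~\ref{th:main}]
For Hamming distortion the matrix $2^{-\lambda d}$ is invertible, so the vectors
$W(\cdot|y)$ are independent. The normalization of $W$ shows that $P(y)/Z(y)$ is
constant on $\Su$. Thus $W(y|y)=1-D$ and
$W(y'|y)=\zeta:=2^{-\lambda}(1-D)$ for distinct $y,y'\in\Su$, while
$W(x|y)=W(x|y')$ for all other $x$. It follows that
\[
 2^{-c_s(y,y')}=(1-D)^{1-s}\zeta^s+(1-D)^s\zeta^{1-s}+D-\zeta .
\]
This is smallest at $s=1/2$, where it equals $B=1-(\sqrt{1-D}-\sqrt\zeta)^2$.
Therefore $\theta^+\le\kappa\log(1/B)$.

If $\Y=\{0,1\}$, the two vectors $W(\cdot|y)$ are distinct probability laws,
hence independent. Every coupling has $\pi(0,1)=\pi(1,0)\le\kappa/2$. The
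function $c_s(0,1)+c_s(1,0)$ is concave and symmetric about $s=1/2$. Again
$\theta^+\le\kappa\log(1/B)$.

In both cases (\ref{eq:anti}) gives $\theta^-\ge\kappa\log(1/B)$, and
Theorems~\ref{th:upper} and~\ref{th:lower} match.

If $d$ vanishes exactly on the diagonal and $D\to0$, then $Q\to P$ and $W$ tends
to the identity matrix. So its rows are independent, $b_{\min}\to\infty$, and
eventually $\theta^-/R>2$. The two theorems match once more.
\end{proof}

\subsection{Encoding: messages and decimation}\label{sec:encoding}

Our codes are assembled from small {\it cells}. A cell has $L$ bits $V$. Of these,
$m$ are {\it inherited} from other cells and $L-m$ are {\it new}. Among the new
bits, $m/2$ form the {\it key}. The cell also has $M_c$ nodes that read $V$, with
outputs $Y_a$, and a channel from $V$ to a string $X'\in\X^{M_c}$.

A {\it message} is a number in $[0,1]$. Given a law for the messages, we run the
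following experiment. Draw $m$ independent messages $p=(p_1,\ldots,p_m)$. Draw the
inherited bits independently, the $i$th being $1$ with probability $p_i$. Draw the
new bits uniformly, and draw $X'$ from the channel. Let $\nu_p$ be the law of $X'$
given $p$. Put $\eta=2^{-(E'+1)K}$ and $\|d\|=\max d$.

\begin{proposition}\label{pr:cell}
Let $E'$ be as in Theorem~\ref{th:upper} and let $K$ be large. There are
$L,m=\Theta(K)$ such that, for every law of the messages, there is a cell with
$M_c=\Theta(K)$ nodes of degree at most $K$ that satisfies
\begin{align}
 \E\,\|\nu_p-P^{M_c}\|_{\rm TV}&\le\eta,\label{eq:C1}\\
 \textstyle\sum_a\E\,d(X'_a,Y_a)&=M_c\,(D-\|d\|\eta),\label{eq:C2}\\
 I(V;X'|p)+H(V|\key,X',p)&\le M_c\,R',\qquad R':=R+\tfrac12\,2^{-E'K}.
 \label{eq:C3}
\end{align}
The implied constants do not depend on the law of the messages.
\end{proposition}

We prove this in Section~\ref{sec:nodes}. The source leaves a cell uncertain
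essentially only through its key, and we recycle that uncertainty in later cells.
The use of independent copies and of randomized successive decisions comes from
polar coding~\cite{arikan,ku}. The shrinking cascade and the recycling are in the
spirit of~\cite{tornado} and of bits-back coding~\cite{frey}.

\begin{proof}[Proof of Theorem~\ref{th:upper}]
We build codes $\mathcal C_0,\mathcal C_1,\ldots$. The code $\mathcal C_\ell$ has
an ordered list of $(m/2)^\ell$ {\it open} bits. Its encoder takes them in turn.
For each one it announces a message and then waits to be told the value of the
bit. In the {\it ideal run}, each open bit is set to $1$ with the announced
probability, by a fresh coin toss.

The code $\mathcal C_0$ has no nodes and one bit. This bit is open and its message
is $1/2$. The code $\mathcal C_{\ell+1}$ consists of $m$ copies of
$\mathcal C_\ell$ and $(m/2)^\ell$ cells. Cell $i$ inherits the $i$th open bit of
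each copy. It is chosen by Proposition~\ref{pr:cell} for the law of the $i$th
message in the ideal run of $\mathcal C_\ell$, and it has its own $M_c$ source
symbols. The open bits of $\mathcal C_{\ell+1}$ are the key bits of these cells,
in order. The encoder treats each cell in turn, as follows.
\begin{enumerate}
\item Collect the next message from each of the $m$ copies. This gives $p$.
\item Read the source string $X$ of the cell. Draw $X'$ given $X$ from a maximal
coupling of $P^{M_c}$ and $\nu_p$.
\item For each key bit, announce its conditional probability given $p$, $X'$ and
the earlier key bits. Then receive its value.
\item Draw the rest of $V$ from its conditional law given $p$, $X'$ and the key.
Pass the values of the inherited bits back to the copies.
\end{enumerate}

Consider the ideal run of $\mathcal C_{\ell+1}$, and condition on everything up to
the end of step 1 in some cell. The string $X$ has not been read, so it has law
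$P^{M_c}$. Hence $X'$ has law $\nu_p$, and steps 3 and 4 draw $V$ from its
posterior. The pair $(V,X')$ therefore has exactly the law of the cell experiment
given $p$. In particular, the inherited bits are conditionally independent, with
the announced probabilities. So the $m$ copies perform independent ideal runs, and
the messages of each cell are independent with the law for which it was chosen.
By induction, every cell at every level performs its own experiment.

Our encoder is the ideal run. By (\ref{eq:C1}), $X\ne X'$ has probability at most
$\eta$ in each cell. By (\ref{eq:C2}), the expected distortion per symbol is then
at most $D$. Each cell takes $2^{O(K)}$ operations, by enumeration of $V$ and
$X'$.

It remains to bound the rate. Let $N_\ell$ and $M_\ell$ count the bits and nodes
of $\mathcal C_\ell$. Let $\Phi_\ell$ be the sum of $\E H_2(\text{message})$ over
its open bits. In each cell, (\ref{eq:C3}) gives
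\[
 L-m+m\,\E H_2(p_1)=H(V|p)\le M_cR'+H(\key|X',p).
\]
By the chain rule, the last term is the contribution of this cell to
$\Phi_{\ell+1}$. Summing over the cells of the top level,
\[
 N_{\ell+1}-mN_\ell+m\Phi_\ell\le R'(M_{\ell+1}-mM_\ell)+\Phi_{\ell+1}.
\]
Since $N_0=\Phi_0=1$ and $M_0=0$, we get $N_\ell\le R'M_\ell+\Phi_\ell$ for all
$\ell$. Now $\Phi_\ell\le(m/2)^\ell$, and $M_\ell=\Theta(m^\ell)$ for $\ell\ge1$.
So the rate is at most $R'+O(2^{-\ell})$. Take $\ell=\lceil(E'+1)K\rceil$.
\end{proof}

\subsection{Statistical analysis: limits on the performance}

We now prove Theorem~\ref{th:lower}. Fix a code with distortion at most $D$ and
rate $N/M=R+\eps$. We may assume that its encoder is deterministic. Implied
constants depend only on $P$, $d$ and $D$. We write
$h^2=\sum(\sqrt u-\sqrt v)^2$ for the squared Hellinger distance between laws $u$
and $v$. Recall that $\|u-v\|_{\rm TV}^2\le h^2\le\KL(u\|v)$.

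Add a dummy source letter that makes each $W(\cdot|y)$ a probability law. Let $\mu$
be the true law of $(\s,X)$. Let $\nu$ be the {\it planted} law, in which $\s$ is
uniform and each $X_a$ is drawn from $W(\cdot|f_a(\s))$. By (\ref{eq:W}) and
(\ref{eq:R}),
\begin{equation}
 \KL(\mu\|\nu)=N+\sum_a\E_\mu\big[\lambda d(X_a,Y_a)+\log Z(X_a)\big]\le\eps M .
 \label{eq:KL}
\end{equation}
Since $\s$ is a function of $X$, the chain rule gives
\begin{equation}
 \E_\mu[-\log\nu(\s|X)]\le\eps M.
 \label{eq:post}
\end{equation}
For a set $F$ of bits, let $\nu_F$ be the planted law modified so that $\s_F$ has
the same law as under $\mu$.

\begin{lemma}\label{le:local}
Let $T_i$ be sets of bits outside $F$, and let $\partial_i$ be sets of nodes that
read only bits of $F\cup T_i$. Suppose that each bit lies in at most $\Gamma$ of
the $T_i$, and each node in at most $\Gamma$ of the $\partial_i$. Then the
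divergences of $\mu$ from $\nu_F$ on the variables
$(\s_F,\s_{T_i},X_{\partial_i})$ sum to at most $\Gamma\eps M$.
\end{lemma}

\begin{proof}
By the chain rule and convexity, the $i$th divergence is at most the conditional
divergence of $\s_{T_i}$ given $\s_F$, plus that of $X_{\partial_i}$ given $\s$.
In both terms the reference law is a product. By Shearer's inequality, the sum
over $i$ is at most $\Gamma$ times the same expression for all bits outside $F$
and all nodes. This is at most $\Gamma\,\KL(\mu\|\nu)$.
\end{proof}

\paragraph*{Ambiguous bits.}
For the first bound we may assume $\eps\le K^{-7}$. Let $F$ be the set of bits read
by more than $K^2$ nodes. Then $|F|\le M/K$, so the number of other bits is
$N'\ge M(R-1/K)$. For $i\notin F$, let $\partial_i$ be the set of nodes that read
$i$, and let $n_i=|\partial_i|$. Let $T_i$ consist of $i$ and of the bits outside
$F$ read by these nodes. Let $h_i$ be the Hellinger distance between $\mu$ and
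$\nu_F$ on $(\s_F,\s_{T_i},X_{\partial_i})$. Lemma~\ref{le:local} gives
$\sum_ih_i^2\le2K^3\eps M$.

Let $Y'_a$ be the output of node $a$ when bit $i$ is flipped. Put
\[
 u(x)=\prod_{a\in\partial_i}W(x_a|Y_a),\qquad
 v(x)=\prod_{a\in\partial_i}W(x_a|Y'_a)\qquad(x\in\X^{\partial_i}).
\]
Let $A_i$ be the event that $X_{\partial_i}$ has no dummy letter and
$v(X_{\partial_i})\ge u(X_{\partial_i})$.

The bits outside $F$ can be split into at most $2K^3$ classes so that no two bits
of a class share a node. For a class $I$,
\[
 \nu(\s|X)\le\nu(\s_I|\s_{I^c},X)=\prod_{i\in I}\nu(\s_i|\s_{-i},X),
\]
and the $i$th factor is at most $1/2$ on $A_i$. So (\ref{eq:post}) gives
$\sum_i\mu(A_i)\le2K^3\eps M$. Since $\nu_F(A_i)\le2\mu(A_i)+2h_i^2$,
\begin{equation}
 \sum_{i\notin F}\nu_F(A_i)\le8K^3\eps M .
 \label{eq:amb}
\end{equation}

Under $\nu_F$ the bit $\s_i$ is uniform given the others. Therefore
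$\nu_F(A_i)\ge\frac12\E\sum_x\min(u,v)$. We bound this sum by the tilting argument
of Shannon, Gallager and Berlekamp~\cite{sgb}. Let $s\in[0,1]$ minimize
$\sum_xu^{1-s}v^s$, and let $\chi=\log(v/u)$. Then
\[
 \min(u,v)=u^{1-s}v^s\,2^{-\psi(\chi)},\qquad
 \psi(\chi)=s\max(\chi,0)+(1-s)\max(-\chi,0).
\]
Under the law proportional to $u^{1-s}v^s$, the variable $\chi$ is a sum of $n_i$
independent bounded terms. The optimality of $s$ gives $\psi(\E\chi)=0$, also when
$s$ is an endpoint. As $\psi$ is 1-Lipschitz, Jensen's inequality yields
\[
 -\log\sum_x\min(u,v)\le\sum_{a\in\partial_i}c_s(Y_a,Y'_a)+O(\sqrt{n_i}).
\]

Let $t$ and $t'$ be the empirical laws of the $Y_a$ and of the $Y'_a$ on
$\partial_i$. The empirical law of the pairs is within $O(\|t-Q\|+\|t'-Q\|)$ of a
coupling of $Q$ with itself. Hence
\[
 \sum_{a\in\partial_i}c_s(Y_a,Y'_a)\le n_i\big[\theta^++O(\|t-Q\|+\|t'-Q\|)\big].
\]
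By linear independence, $\|t-Q\|=O(\|tW-P\|)$. The empirical law of
$X_{\partial_i}$ has mean distance $O(n_i^{-1/2})$ from $tW$ under $\nu_F$, and
from $P$ under $\mu$. So $\E_{\nu_F}\|t-Q\|=O(n_i^{-1/2}+h_i)$. The same holds for
$t'$, which has the same law as $t$.

Applying Jensen's inequality over $\s$ and $i$, we obtain
\[
 -\log\Big(\frac2{N'}\sum_i\nu_F(A_i)\Big)
 \le\frac1{N'}\sum_i\big[\theta^+n_i+O(\sqrt{n_i}+n_ih_i)\big]
 \le\frac{\theta^+K}R+O(\sqrt K).
\]
The last step uses $\sum_in_i\le KM$ and
$\sum_in_ih_i/N'\le K^2(2K^3\eps M/N')^{1/2}=O(1)$. Together with (\ref{eq:amb}),
this proves the first bound of Theorem~\ref{th:lower}.

\paragraph*{Dyadic rounding.}
A function of $K$ uniform bits has probabilities in $2^{-K}\mathbb Z$. This is a
known obstacle to local compression and local sampling~\cite{viola,mcw15,kow}. To
get the exact exponent we must allow for bits of large degree, which the encoder
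can bias cheaply. We remove them one degree scale at a time.

Fix a letter $y$, and put $q=Q(y)$ and $g_a=1[Y_a=y]$. Expectations are now under
$\mu$. For every set $F$ of bits,
\begin{equation}
 \sum_a\E\big(\E[g_a|\s_F]-q\big)^2=O(|F|+\eps M).
 \label{eq:var}
\end{equation}
To see this, let $t_a$ and $P_a$ be the laws of $Y_a$ and $X_a$ given $\s_F$. The
source symbols are independent, so $\sum_a\E\,\KL(P_a\|P)\le I(X;\s_F)\le|F|$. By
convexity and (\ref{eq:KL}), $\sum_a\E\,\KL(P_a\|t_aW)\le\eps M$. Pinsker's
inequality and $\|t_a-Q\|=O(\|t_aW-P\|)$ give (\ref{eq:var}).

\begin{lemma}\label{le:round}
Let $\varrho$ be a law on $\{0,1\}^k$ at Hellinger distance $h$ from the uniform
law $u$. Let $G=2^{-k'}\mathbb Z$ and $q_*\in G$. Then every real function $g$
satisfies
\[
 \dist(\E_\varrho g,\,2^{-k}G)\le\E_\varrho\,\dist(g,G)
 +5h\,\big(\E_\varrho(g-q_*)^2\big)^{1/2}.
\]
\end{lemma}

\begin{proof}
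Let $\bar g$ be $g$ rounded to the nearest point of $G$. Then
$|\bar g-q_*|\le2|g-q_*|$. Let $\Omega=\{z:\varrho(z)\ge u(z)/2\}$. Let
$\tilde g=\bar g$ on $\Omega$ and $\tilde g=q_*$ elsewhere. Then
$\E_u\tilde g\in2^{-k}G$, and
\[
 \E_\varrho\bar g-\E_u\tilde g=\sum_z(\varrho-u1_\Omega)(\bar g-q_*).
\]
Both on and off $\Omega$ we have
$|\varrho-u1_\Omega|\le(1+\sqrt2)\sqrt\varrho\,|\sqrt\varrho-\sqrt u|$. The claim
follows by Cauchy--Schwarz.
\end{proof}

Let $\Lambda=2^{\sqrt K}$ and $J=\lceil3\sqrt K\rceil$. Let $F_j$ be the set of
bits read by at least $\Lambda^j$ nodes, so that $|F_j|\le KM\Lambda^{-j}$. Fix a
node $a$. For $0\le j\le J$ put
\begin{gather*}
 g^{(j)}=\E[g_a|\s_{S_a\cap F_j}],\qquad G_j=2^{-|S_a\setminus F_j|}\,\mathbb Z,\\
 r_j=\E\,\dist(g^{(j)},G_j),\qquad v_j=\E(g^{(j)}-q)^2 .
\end{gather*}
Then $r_0=0$ and $\dist(q,G_j)\le\sqrt{v_j}+r_j$. Consider the conditional law of
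the bits of $S_a\cap(F_j\setminus F_{j+1})$ given $\s_{S_a\cap F_{j+1}}$. Let
$w_j\le2$ be its mean squared Hellinger distance from the uniform law. Apply
Lemma~\ref{le:round} to this law and to $g^{(j)}$, with $q_*$ the point of $G_j$
nearest to $q$. Averaging over the conditioning gives
\[
 r_{j+1}\le r_j+5\sqrt{w_j}\,(2\sqrt{v_j}+r_j)\le9r_j+10\sqrt{w_jv_j}.
\]

Denote averages over $a$ by a bar. By (\ref{eq:var}) and Jensen's inequality,
$\bar v_j=O(K\Lambda^{-j}+\eps)$. By Lemma~\ref{le:local} with $F=F_{j+1}$ and no
nodes, and by convexity, $\bar w_j\le\min\{2,\Lambda^{j+1}\eps\}$. Thus
$\bar w_j\bar v_j=O(K\Lambda\eps)$, and Cauchy--Schwarz gives
$\bar r_J=O(9^J\sqrt{K\Lambda\eps})$. Since $G_J\subseteq2^{-K}\mathbb Z$,
\[
 \dist(q,2^{-K}\mathbb Z)^2\le2\bar v_J+2\bar r_J^{\,2}
 \le O(K8^{-K})+2^{O(\sqrt K)}\eps .
\]
This holds for every letter $y$, which completes the proof of
Theorem~\ref{th:lower}.

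\section{Non-linear nodes}\label{sec:nodes}

We still have to prove (\ref{eq:anti}) and Proposition~\ref{pr:cell}. For a biased
source, coupling the letters one at a time is not enough. In the setting of
Theorem~\ref{th:main} it gives $\beta_1=1-\kappa+\kappa B$, which exceeds
$B^\kappa$ when $\kappa<1$. The loss comes from strings with unusually few rare
letters. We pair them with strings that have unusually many, as in the method of
antithetic variates~\cite{hm}.

\begin{lemma}\label{le:anti}
For each $\xi>0$ and all large $n$, there is a coupling of $Q^n$ with itself under
which the two strings almost surely differ in at least $(\kappa-\xi)n$ positions.
\end{lemma}

\begin{proof}
If $\max Q\le1/2$, represent the letters by arcs of lengths $Q(y)$ on a circle of
length one. Couple each position by taking antipodal points.

Otherwise let $q=1-\max Q<1/2$, so that $\kappa=2q$. Let $N_*$ be binomial with
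parameters $(n,q)$ and distribution function $F$. For $U$ uniform on $(0,1)$, put
$t=F^{-1}(U)$ and $t'=F^{-1}(1-U)$. Comparison with the binomial law of parameter
$1/2$ gives $t+t'\le n$ almost surely. Choose disjoint sets of positions of sizes
$t$ and $t'$, uniformly at random. In the first string, fill the first set with
independent letters of law $Q$ conditioned to avoid the most likely letter. Put
the most likely letter elsewhere. Do the same with the second string and the
second set. Both strings have law $Q^n$, and they differ in $t+t'$ positions.

Suppose that $t+t'<(2q-\xi)n$. By symmetry we may take $t\le t'$. Write
$t=(q-\delta)n$, so that $\xi/2<\delta\le q$ and $t'<(q+\delta-\xi)n$. Let $I(z)$ be
the divergence of Bernoulli$(z)$ from Bernoulli$(q)$. The standard bounds on
binomial tails give, uniformly in $\delta$,
\[
 2^{-nI(q+(\delta-\xi)_+)-o(n)}\le\Pr(N_*>t')\le U\le\Pr(N_*\le t)
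 \le2^{-nI(q-\delta)} .
\]
Now $I''(z)$ is proportional to $1/[z(1-z)]$, and $q<1/2$, so
$I(q-\delta)\ge I(q+\delta)$. By convexity,
$I(q+\delta)\ge I(q+(\delta-\xi)_+)+I(q+\xi/2)$. For large $n$ this is a
contradiction.
\end{proof}

This proves (\ref{eq:anti}). The rest of the section proves
Proposition~\ref{pr:cell}.

\paragraph*{The nodes.}
Fix $n$ and $0<\gamma<1/10$ such that $\theta_n=-n^{-1}\log\beta_n$ satisfies
$(1-7\gamma)\theta_n/R>E'$. If $Q$ is not dyadic, require also $2(1-4\gamma)>E'$.
Let $\Pi$ attain $\beta_n$ and be a vertex of the polytope of couplings. If $Q$ is
dyadic then so is $\Pi$, by the integrality of transportation polytopes.

Cut $[0,1)$ into half-open intervals of lengths $\Pi(y,y')$, labelled by the pairs
$(y,y')\in\Su^n\times\Su^n$. Let $k=\lfloor(1-4\gamma)K\rfloor$. For
$u=(u_0,\ldots,u_k)\in\mathbb F_2^{k+1}$, let $(y,y')$ be the label of the point
$\sum_{i\ge1}u_i2^{-i}$, and set
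\begin{equation}
 \varphi(u)=y\quad\text{if }u_0=0,\qquad\varphi(u)=y'\quad\text{if }u_0=1.
\end{equation}
The $n$ coordinates of $\varphi$ will be a {\it block} of $n$ nodes. For uniform
$u$, the law $\tilde Q$ of $\varphi(u)$ is at distance $\tilde\delta=O(2^{-k})$ from
$Q^n$. If $Q$ is dyadic, $\tilde\delta=0$ for large $K$.

We adjust the channel so that this rounding costs only second order. On
$\X^n\times\Su^n$ define $\tilde W$ by
\[
 \tilde Q(y)\tilde W(x|y)=Q^n(y)W^n(x|y)+P^n(x)\big[\tilde Q(y)-Q^n(y)\big]
 +\tau\,Q^n(y)\big[W^n(x|y)-P^n(x)\big].
\]
The marginals are $P^n$ and $\tilde Q$ for every $\tau$. Since
$\E_{P\times Q}\,d>D$, we can choose $\tau=O(\tilde\delta+\eta)$ so that the total
distortion is exactly $n(D-\|d\|\eta)$. Then $\tilde W/W^n=1+O(\tilde\delta+\eta)$,
so $\tilde W$ is a channel for large $K$.

Let $\iota(x,y)=\log[\tilde W(x|y)/P^n(x)]$. It satisfies $|\iota|\le c_0$ for a
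constant $c_0$. By (\ref{eq:W}) and (\ref{eq:R}), its mean is
\begin{equation}
 \tilde I=nR+\lambda n\|d\|\eta+\E\log(\tilde W/W^n)
 =nR+O(\eta+\tilde\delta^2)=nR+o(2^{-E'K}).
 \label{eq:I}
\end{equation}

Fix $k_0$ with $\beta_n+|\Su|^{2n}2^{-k_0}<\beta_n^{1-\gamma}$. Call
$z\in\mathbb F_2^{k+1}$ a {\it switch} if $z_0=1$ and $z_1=\cdots=z_{k_0}=0$.
Adding a switch to $u$ flips $u_0$ and keeps the point in the same dyadic interval
of length $2^{-k_0}$. At most $|\Su|^{2n}$ such intervals carry more than one
label. Hence, for every switch $z$, uniform $u$ and large $K$,
\begin{equation}
 \E_u\sum_x\sqrt{\tilde W(x|\varphi(u))\,\tilde W(x|\varphi(u+z))}
 \le\beta_n^{1-\gamma}.
 \label{eq:switch}
\end{equation}

\paragraph*{The random cell.}
Let $j_0=\lceil24(E'+1)/\gamma\rceil$ and $w_0=\lceil2^{k_0+2}/\gamma\rceil$. For a
large integer constant $C$, put
\[
 L=CK,\qquad m=2\lfloor\gamma L/2\rfloor,\qquad\rho=\frac{1-\gamma}C,\qquad
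 H_0=H(V|p),\qquad T=\Big\lfloor\frac{H_0-m/4}{\tilde I}\Big\rfloor .
\]
We require $\rho\max\{j_0,w_0\}\le\gamma$. Since $L-m\le H_0\le L$, we have
$T=\Theta(K)$, and $\rho Tn\ge(1-3\gamma)K/R$ for large $K$.

The cell has $T$ blocks, so $M_c=nT$. Block $j$ outputs $\varphi(U_j)$, where
$U_j=A_jV+r_j$. The channel draws $X'_j$ from $\tilde W(\cdot|\varphi(U_j))$,
independently for each block. The offsets $r_j\in\mathbb F_2^{k+1}$ are independent
and uniform. The columns of the $(k+1)\times L$ matrices $A_j$ are independent, and
each one is
\begin{itemize}
\item {\it absent}, that is zero, with probability $1-\rho$;
\item a {\it selector}, that is a uniform vector, with probability $\gamma\rho$;
\item a uniformly chosen switch, with probability $(1-\gamma)\rho$.
\end{itemize}
Thus most bits read by a block act, when flipped, as an exchange of the two coupled
strings. They also supply the fine digits needed to approximate $Q^n$.

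Because of the offsets, the $U_j$ are independent and uniform, and independent of
$(A,p,V)$. Let $\pi_p$ be the law of $V$ given $p$. The sum
$\sum_j\iota(X'_j,\varphi(U_j))$ has $T$ independent bounded terms and mean
$T\tilde I$. The variable $-\log\pi_p(V)$ has mean $H_0$. It equals $L-m$ plus $m$
independent terms $\vartheta\ge0$, each with $\E\,2^{\vartheta/2}\le\sqrt2$. By
Chernoff bounds,
\begin{equation}
 \Pr\Big(\Big|\sum_j\iota-T\tilde I\Big|>\frac m{20}\Big)
 +\Pr\Big(\big|\log\pi_p(V)+H_0\big|>\frac m{20}\Big)\le2^{-cL},
 \label{eq:conc}
\end{equation}
with $c>0$ independent of $C$ and of the law of the messages. We fix $C$ so large
that $2^{-cL}$ and $2^{-m/10}$ are at most $\eta^3$. Then, with $a=1-\gamma\rho$,
we fix constants $j_1>j_0$ and $w_1$ such that, for large $K$,
\begin{equation}
 (1+a^{j_1})^L\le2^{m/20},\qquad(1+a^{w_1}2^{c_0})^T\le2^{m/20}.
 \label{eq:j1}
\end{equation}

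\begin{lemma}\label{le:graph}
With probability tending to one, the following event $\mathcal G$ holds.
\begin{enumerate}
\item[(i)] Each block has at most $K$ columns that are not absent.
\item[(ii)] The rows of any $j_0$ or fewer of the matrices $A_j$, restricted to
the new bits, are linearly independent.
\item[(iii)] For each $e\in\mathbb F_2^L$ of weight $1\le|e|\le2w_1$, at least
$(1-3\gamma)\rho T$ of the vectors $A_je$ are switches.
\end{enumerate}
\end{lemma}

\begin{proof}
Each Chernoff bound below has failure probability $2^{-\Omega(K)}$ and is used
polynomially many times. Property (i) holds because $\rho L=(1-\gamma)K$.

For (ii), fix a set of at most $j_0$ blocks and a member $j$. Consider the new
columns that are present in block $j$ and absent from the other blocks of the set.
Their expected number is at least $\rho(1-\rho j_0)(L-m)\ge(1-3\gamma)K$. So with
high probability there are at least $(1-3.5\gamma)K$ of them, including
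$\gamma K/2$ selectors. Condition on the types of all columns. A linear dependence
that involves block $j$ gives a nonzero $\alpha\in\mathbb F_2^{k+1}$ orthogonal to
all these columns. If $\alpha$ is nonzero somewhere in its last $k-k_0$ entries,
its product with each of them is a fair bit. Otherwise this still holds for the
selectors. So such an $\alpha$ exists with probability at most
$2^{k+1-(1-3.5\gamma)K}+2^{k_0+1-\gamma K/2}=2^{-\Omega(K)}$.

For (iii), the vectors $A_je$ are independent. It suffices to show that each is a
switch with probability at least $(1-2\gamma)\rho$. If $|e|<w_0$, the support of
$e$ holds one switch and otherwise only absent columns with probability at least
$(1-\gamma)\rho(1-\rho w_0)\ge(1-2\gamma)\rho$. If $|e|\ge w_0$, it holds a selector
with probability at least $\gamma\rho w_0/2\ge2^{k_0+1}\rho$. In that case $A_je$
is uniform, and is a switch with probability $2^{-k_0-1}$.
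\end{proof}

\paragraph*{The output looks like the source.}
We use a truncated second moment, as in the theory of channel
resolvability~\cite{hv}. Let $\pi'$ be $\pi_p$ restricted to the $v$ with
$\pi_p(v)\le2^{-H_0+m/20}$. This measure is still uniform in the new bits. For
$u=(u_1,\ldots,u_T)$ and $x=(x_1,\ldots,x_T)$, let
\[
 G(u,x)=2^{\sum_j\iota(x_j,\varphi(u_j))}\;
 1\Big[\sum_j\iota(x_j,\varphi(u_j))\le T\tilde I+\frac m{20}\Big].
\]
Expand $G(u,x)=\sum_\alpha\hat G(\alpha,x)(-1)^{\alpha\cdot u}$, and put
$\hat\pi(\xi)=\sum_v\pi'(v)(-1)^{\xi\cdot v}$. Then
\[
 \frac{\nu_p(x)}{P^{M_c}(x)}\ \ge\ g(x):=\sum_v\pi'(v)\,G(Av+r,x)
 =\sum_\alpha\hat G(\alpha,x)\,(-1)^{\alpha\cdot r}\,\hat\pi(A^{\sf T}\alpha).
\]
Let $g_0(x)\le1$ be the term $\alpha=0$. With $x$ drawn from $P^{M_c}$,
\[
 \|\nu_p-P^{M_c}\|_{\rm TV}\le\E_x(1-g)_+\le\E_x(1-g_0)+\E_x|g-g_0| .
\]
By (\ref{eq:conc}), the first term has mean at most $\eta^3$. For the second, the
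average over the offsets gives
\begin{equation}
 \E\big[1_{\mathcal G}(g-g_0)^2\big]=\sum_{\alpha\ne0}\omega_\alpha\,
 \E\big[1_{\mathcal G}\,\hat\pi(A^{\sf T}\alpha)^2\big],\qquad
 \omega_\alpha=\E_x\hat G(\alpha,x)^2 .
 \label{eq:second}
\end{equation}

By Parseval's identity, $\sum_\alpha\omega_\alpha=\E G^2\le2^{T\tilde I+m/20}$. If we
average $G$ over the $u_j$ outside a set of $t$ blocks, the result lies in
$[0,2^{c_0t}]$. So the $\omega_\alpha$ with $\alpha$ supported on that set sum to at
most $2^{2c_0t}$.

Suppose that $\alpha$ is nonzero on exactly $t$ blocks. The entries of
$\xi=A^{\sf T}\alpha$ are independent. An entry is a fair bit whenever its column is
a selector in one of those blocks. Thus $|\E(-1)^{\xi_i}|\le a^t$, and
\[
 \E_A\,\hat\pi(\xi)^2\le\sum_{v,v'}\pi'(v)\pi'(v')\,a^{t|v+v'|}
 \le\min\Big\{\Big(\frac{1+a^t}2\Big)^{L-m},\ 2^{-H_0+m/20}(1+a^t)^L\Big\}.
\]
We split the sum (\ref{eq:second}) into three ranges.
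\begin{itemize}
\item If $t\le j_0$, then on $\mathcal G$ the vector $\xi$ is nonzero on some new
bit. So $\hat\pi(\xi)=0$.
\item If $j_0<t\le j_1$, the total weight is $K^{O(1)}$. Since
$1-a^{j_0}\ge\gamma\rho j_0/2$, the first bound in the minimum is at most
$e^{-\gamma j_0K/8}\le\eta^3$.
\item If $t>j_1$, the second bound and (\ref{eq:j1}) show that these terms sum to
at most $2^{T\tilde I-H_0+3m/20}\le2^{-m/10}\le\eta^3$.
\end{itemize}
We conclude that
\begin{equation}
 \E\big[1_{\mathcal G}\,\|\nu_p-P^{M_c}\|_{\rm TV}\big]
 \le K^{O(1)}\eta^{3/2}=o(\eta).
 \label{eq:tv}
\end{equation}

\paragraph*{The key determines the other bits.}
Given $p$, $X'$ and the key, call $v$ a {\it candidate} if it has that key and
\[
 \pi_p(v)\ge2^{-H_0-m/20},\qquad
 \sum_j\iota\big(X'_j,\varphi(A_jv+r_j)\big)\ge T\tilde I-m/20 .
\]
Pick any candidate. Estimate $V$ by the vector within Hamming distance $w_1$ of it
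that maximizes the likelihood of $X'$. This estimate can fail in three ways.

First, $V$ may not be a candidate. By (\ref{eq:conc}) this has probability at most
$\eta^3$.

Second, there may be a candidate $V+e$ with $|e|>w_1$. Condition on $p$, $V$ and
all the pairs $(U_j,X'_j)$. The shifts $A_je$ remain independent, and each is
uniform unless the support of $e$ has no selector in block $j$. This exception has
probability at most $a^{w_1}$. A uniform shift gives $\E\,2^\iota=1$, and any shift
gives $2^\iota\le2^{c_0}$. By Markov's inequality and (\ref{eq:j1}), $V+e$ passes
the test on $\sum_j\iota$ with probability at most $2^{-T\tilde I+m/10}$. Each key
has probability $2^{-m/2}$, so at most $2^{H_0+m/20-m/2}$ vectors have the right key
and pass the test on $\pi_p$. The total probability is at most
$2^{-m/10+\tilde I}=O(\eta^3)$.

Third, some $V+e$ with $1\le|e|\le2w_1$ may be at least as likely as $V$. For fixed
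$e$, this has probability at most the product of the Bhattacharyya coefficients of
the blocks. Average over the offsets and use (\ref{eq:switch}) and
Lemma~\ref{le:graph}(iii). On $\mathcal G$ the result is at most
\[
 \beta_n^{(1-\gamma)(1-3\gamma)\rho T}\le2^{-(1-7\gamma)\theta_nK/R}.
\]
There are only $K^{O(1)}$ such vectors $e$.

Hence, for some constant $E''>E'$, the estimate fails and $\mathcal G$ holds with
probability at most $2^{-E''K}$.

\paragraph*{Choice of the cell.}
By Lemma~\ref{le:graph}, (\ref{eq:tv}) and Markov's inequality, some choice of
$(A,r)$ in $\mathcal G$ satisfies (\ref{eq:C1}) and has error probability at most
$4\cdot2^{-E''K}$. Fix it. Its nodes have degree at most $K$ by (i). By (ii), each
$U_j$ is exactly uniform given $p$. This gives (\ref{eq:C2}), and also
$I(V;X'|p)\le T\tilde I$, because the channel is memoryless across blocks. Fano's
inequality gives $H(V|\key,X',p)=O(K2^{-E''K})$. With (\ref{eq:I}) we obtain
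(\ref{eq:C3}). This proves Proposition~\ref{pr:cell}.

\medskip

In summary, two effects set the best performance of nodes of degree $K$: stored
bits that the source leaves ambiguous, and the rounding of $Q$ to $K$ binary
digits. Suitable non-linear nodes meet both limits at once, and a message passing
encoder attains them. The result is asymptotic in $K$ and its constants are large.
The cells come from a probabilistic argument, and we have not analyzed decimation
on the unstructured random graphs of~\cite{cmz}. For a general distortion measure
at moderate $D$, the costs $\theta^-$ and $\theta^+$ may differ, and the exact
exponent remains open. So do the cases of continuous sources and of decoders that
choose their $K$ bits adaptively.

\end{document}
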